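\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Congruent triangles in three dimensions\\ and repeated angles in four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two classical questions about repeated patterns in finite point sets. The first, due to Erd\H{o}s and Purdy, asks how many mutually congruent triangles can be spanned by $n$ points in $\R^3$. We prove the bound $O(n^{343/207+\eps})$, for any $\eps>0$, which breaks the exponent $5/3$ of Agarwal and Sharir~\cite{AS}. The second asks how often a fixed angle, other than the right angle, can occur among $n$ points in $\R^4$. We prove the bound $O(n^{172/69+\eps})$, which breaks the exponent $5/2$ of Apfelbaum and Sharir~\cite{ApS}. Neither bound is known to be tight.

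Both results follow from an unbalanced, M\"obius-invariant estimate for point-sphere incidences. Its proof builds on work of Zahl~\cite{Z19}. It combines polynomial partitioning with the fact that only planes and spheres are infinitely ruled by circles.
\end{abstract}

\noindent{\bf Keywords.} Combinatorial geometry, congruent triangles, repeated angles, incidences, polynomial partitioning.

\section{Introduction}

\subsection{The main results}

We begin with the two main statements. Their history, and the estimate behind them, come later in the introduction.

\paragraph{Congruent triangles: A preview.}
For a finite set $P\subset\R^3$ and a nondegenerate triangle $\Delta$, let $T_\Delta(P)$ be the number of triples in $P$ that span a triangle congruent to $\Delta$.

\smallskip\noindent{\bf Theorem~\ref{th:tri}.}
{\it If $|P|=n$, then $T_\Delta(P)=O(n^{5/3-2/207+\eps})$.}

\paragraph{Repeated angles: A preview.}
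For a finite set $P\subset\R^4$ and $0<\alpha<\pi$, let $W_\alpha(P)$ be the number of triples $(x,p,y)$ in $P$ with $\angle xpy=\alpha$.

\smallskip\noindent{\bf Theorem~\ref{th:ang}.}
{\it If $|P|=n$ and $\alpha\ne\pi/2$, then $W_\alpha(P)=O(n^{5/2-1/138+\eps})$.}

\subsection{Background}

\paragraph{Two dimensions.}
We need two classical estimates.

\begin{theorem}\label{th:classical}
(a) {\rm(Szemer\'edi and Trotter~\cite{ST})} For $w\ge2$, a set of $n$ points in $\R^d$ has $O(n^2/w^2+n)$ incidences with the lines that contain at least $w$ of its points.

(b) {\rm(Clarkson et al.~\cite{CEGSW})} Any given positive distance occurs $O(n^{4/3})$ times among $n$ points on a two-dimensional sphere.
\end{theorem}

In the plane, the number of congruent triangles is bounded by a constant times the number of repetitions of one side length. A recent preprint~\cite{OAI} lowers the exponent of the latter below $4/3$, and Bhattacharya and Goenka~\cite{BG} construct sets with $n^{1+\delta}$ congruent copies of any given planar pattern.

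\paragraph{Congruent triangles in three dimensions.}
In space a triangle can rotate about a side, so many copies can share that side. The problem goes back to Erd\H{o}s and Purdy~\cite{EP}; see also~\cite[Chapter 6]{BMP}. Motivated by point pattern matching, Akutsu, Tamaki, and Tokuyama~\cite{ATT} obtained the exponent $9/5$. Brass~\cite{Br} lowered it to $7/4$, and Agarwal and Sharir~\cite{AS} to $5/3$. \'Abrego and Fern\'andez-Merchant~\cite{AF} gave examples with $\Omega(n^{4/3})$ copies.

The exponent $5/3$ arises as follows. By Theorem~\ref{th:classical}(b), a point with $d$ neighbors at the relevant distances is a vertex of $O(d^{4/3})$ copies. On the other hand, $m$ congruent spheres and $n$ points have $O((mn)^{3/4}+m+n)$ incidences~\cite{KMSS,Z13}, which allows $d$ to be about $n^{1/2}$ for every point.

The work closest to ours is Zahl's bound $O(n^{295/197+\eps})$ for unit distances in $\R^3$~\cite{Z19}. Together with the preceding estimate, it shows that
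\[
O\left(\min\left\{n^3/d^4+n/d,\ n^{295/197+\eps}/d\right\}\right)
\]
points have $d$ or more neighbors. This gives the exponent $2951/1773\approx1.6644$ for congruent triangles. We have not seen this consequence recorded, but we regard it as the bound to beat.

\paragraph{Repeated angles in four dimensions.}
Purdy~\cite{Pu} showed that the right angle can occur $\Theta(n^3)$ times in $\R^4$, whereas every other angle in $(0,\pi)$ occurs a subcubic number of times. Apfelbaum and Sharir~\cite{ApS} improved the latter bound to $O(n^{5/2}\beta(n))$, where $\beta$ is an extremely slowly growing function. We know of no later improvement.

\subsection{Our results}

\begin{theorem}\label{th:tri}
For every set $P$ of $n$ points in $\R^3$, every nondegenerate triangle $\Delta$, and every $\eps>0$,
\[
T_\Delta(P)=O\left(n^{343/207+\eps}\right),
\]
with an implied constant that depends only on $\eps$.
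\end{theorem}

\begin{theorem}\label{th:ang}
For every set $P$ of $n$ points in $\R^4$, every $\alpha\in(0,\pi)\setminus\{\pi/2\}$, and every $\eps>0$,
\[
W_\alpha(P)=O\left(n^{172/69+\eps}\right),
\]
with an implied constant that depends only on $\eps$.
\end{theorem}

\noindent{\bf Remarks. (1)} We have $343/207\approx1.6570$. The same bound holds for congruent copies of any fixed non-collinear pattern in $\R^3$, because at most two isometries agree on three given non-collinear points.

\smallskip\noindent{\bf (2)} These theorems show that the exponents $5/3$ and $5/2$ are not the right ones. They fall short of determining the true order of growth in either problem.

\paragraph{Spherical relations.}
The first theorem involves a fixed distance in $\R^3$, and the second a fixed distance on the sphere $S^3$ of directions. We treat the two together. For $x\in\R^3$ put $\hat x=(1,x,|x|^2)\in\R^5$. A \emph{spherical relation} is a relation on $\R^3\times\R^3$ of the form
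\[
a\sim c\iff B(\hat a,\hat c)=0,
\]
where $B$ is a nondegenerate bilinear form on $\R^5$.

The relation $|a-c|=\rho$ reads $|a|^2+|c|^2-2a\cdot c-\rho^2=0$, so it is spherical. After stereographic projection, being at angular distance $\alpha$ on $S^3$ reads
\[
4a\cdot c+(|a|^2-1)(|c|^2-1)-(|a|^2+1)(|c|^2+1)\cos\alpha=0,
\]
and this form is nondegenerate exactly when $\cos\alpha\neq0$.

Let $I(A,C)$ denote the number of pairs $(a,c)\in A\times C$ with $a\sim c$. Throughout the paper, $u=103/69$.

\begin{theorem}\label{th:inc}
Fix a spherical relation, and let $A,C\subset\R^3$ satisfy $|A|=m\le n$ and $|C|\le n$. Then, for every $\eps>0$,
\[
I(A,C)=O\left(m^{3/5}n^{u-3/5+\eps}+n\right),
\]
with an implied constant that depends only on $\eps$.
\end{theorem}

Both applications rely on the dependence on $m$.

\subsection{The main techniques}

There are three ingredients. The first is space decomposition. A surface \emph{crosses} a set if it meets the set without containing it.

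\begin{theorem}\label{th:part}
(a) {\rm(Cuttings~\cite{CEGS,CEGSW}; see also~\cite{AM})} Given $m$ spheres and $X\ge1$, one can partition $\R^3$ into $O_\eps(X^{3+\eps})$ cells, of dimensions $0$ to $3$, each crossed by at most $m/X$ of the spheres.

(b) {\rm(Guth and Katz~\cite{GK})} Given $N$ points in $\R^3$ and $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each component of $\R^3\setminus Z(f)$ contains $O(N/D^3)$ of the points.

(c) {\rm(Guth~\cite{G1})} Given $N$ ellipses in $\R^4$ and $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each of the $O(D^4)$ components of $\R^4\setminus Z(f)$ meets $O(N/D^3)$ of the ellipses.
\end{theorem}

The second ingredient controls the circles on a zero set. We call a plane or a sphere a \emph{round surface}.

\begin{theorem}[Sharir, Sheffer, and Zahl~{\cite[Lemma 3.2]{SSZ}}, as stated in~\cite{Z19}]\label{th:ruled}
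Let $\psi\in\R[x_1,x_2,x_3]$ be irreducible, of degree at most $D$, and suppose that $Z(\psi)$ is not round. Then $M$ points and $N$ circles contained in $Z(\psi)$ have $O_D(M+N)$ incidences.
\end{theorem}

By working with points on sufficiently many circles, we can therefore ignore surfaces that are only doubly, or finitely often, ruled. This device appears in~\cite{SSZ}, and was developed for general curves by Sharir and Solomon~\cite{SS}.

The third ingredient is a bound on circular arcs with common endpoints. A \emph{$k$-bundle} consists of two distinct points and $k$ arcs joining them, on $k$ distinct circles. A family of bundles is \emph{non-overlapping} if any two arcs that belong to different bundles and lie on the same circle have disjoint relative interiors.

\begin{theorem}\label{th:bundle}
For every $\eps>0$ there is an integer $k\ge3$ with the following property. Let $\mathcal B$ be a non-overlapping family of $k$-bundles on a set $\Gamma$ of $N$ circles in $\R^3$. Suppose that each round surface that contains three circles of one bundle contains at most $q$ circles of $\Gamma$. Then
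\[
|\mathcal B|=O_\eps\left(N^{4/3+\eps}+Nq^{1/2+\eps}\right).
\]
\end{theorem}

This is a variant of Zahl's theorem on cutting circles in $\R^3$ into pseudo-segments~\cite{Z19}. We prove it in the appendix by his method. The passage from spheres to their intersection circles also comes from~\cite{Z19}.

We depart from~\cite{Z19} by using the symmetry of the relation. Two points of $C$ define a circle in the space of $A$, and two points of $A$ define a circle in the space of $C$. Partitioning the first space produces pairs of points that lie on very many circles. Partitioning the second space then breaks these collections of circles into $k$-bundles, each confined to a small subproblem. The idea of thinning rich lenses by a partition of a dual space is due to Ezra, Raz, Sharir, and Zahl~\cite{ERSZ}, who used it in the plane.

\section{Proof of Theorem~\ref{th:inc}}

For $c\in C$ and $a\in A$ put
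\[
\sigma_c=\{x: x\sim c\},\qquad \sigma_a^*=\{y: a\sim y\}.
\]
Each of these sets is a round surface or has at most one point. We delete the points of $A$ and $C$ for which the latter holds, losing at most $2n$ related pairs.

An inversion acts on the vectors $\hat x$, up to scalar factors, by an invertible linear map. Hence we may invert each of the two spaces about a generic center and still have a spherical relation. After doing so, every $\sigma_c$ and every $\sigma_a^*$ is a sphere. Write
\[
\gamma_{cc'}=\sigma_c\cap\sigma_{c'},\qquad
\gamma^*_{aa'}=\sigma^*_a\cap\sigma^*_{a'}.
\]

\begin{lemma}\label{le:geom}
(a) The spheres $\sigma_c$ are distinct, and any three of them share at most two points. In particular, if $\gamma_{cc'}$ is a circle, then it lies on no third sphere $\sigma_{c''}$, and so it determines $\{c,c'\}$. The same holds for the spheres $\sigma_a^*$.

(b) If $\gamma_{c_1c_2},\gamma_{c_1c_3},\gamma_{c_2c_3}$ are circles, then no round surface contains all three.

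(c) Let $\{a_i,a_i'\}$ be distinct pairs in $A$ that bound arcs with disjoint interiors on a circle $\gamma_{cc'}$. Then each $\gamma^*_{a_ia_i'}$ is a circle, and no round surface contains three of them.
\end{lemma}

\begin{proof}
(a) No three points of the paraboloid $\{(x,|x|^2)\}$ are collinear, so any three distinct vectors $\hat x$ are linearly independent. Since $B$ is nondegenerate, distinct points $c$ give non-proportional equations. Three of these equations define a two-dimensional subspace of $\R^5$, which contains at most two vectors $\hat x$.

(b) The only round surface through the first two circles is $\sigma_{c_1}$, and by (a) it does not contain the third.

(c) The set $\gamma^*_{a_ia_i'}$ contains $c$ and $c'$, so it is a circle. The vectors $\hat y$ of its points span the three-dimensional space $\{z: B(\hat a_i,z)=B(\hat a_i',z)=0\}$. Every round surface has an equation $B(o,\hat y)=0$ with $0\neq o\in\R^5$. If it contains this circle, then $o\in\operatorname{span}(\hat a_i,\hat a_i')$. The first four coordinates of $o$ then represent a point, possibly at infinity, of the line $a_ia_i'$. But the segments $a_ia_i'$ are distinct edges of a convex polygon inscribed in $\gamma_{cc'}$, and the lines of three such edges are neither concurrent nor all parallel.
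\end{proof}

The next lemma will be applied once in each space.

\begin{lemma}\label{le:arcs}
For every $0<\eps<1$ there is a constant $\kappa\ge1$ with the following property. Let $P\subset\R^3$ be finite, let $\Gamma$ be a set of $N$ circles, and let $J$ be a multiset of incident pairs $(p,\gamma)\in P\times\Gamma$, with multiplicities at most $2$. Suppose that, for each $p\in P$ and each round surface $\tau$, at most $\omega(p)$ members $(p,\gamma)$ of $J$ have $\gamma\subset\tau$.

Then, for every $t\ge1$, there are a set $P'\subset P$, a partition of $P'$ into classes of size at most $\kappa|P|/t^{3-\eps}$, and at most $Nt$ open arcs of the circles, pairwise disjoint on each circle, such that:

(i) If $(p,\gamma)\in J$ and $p\in P'$, then $p$ lies on one of the arcs of $\gamma$. The points of $P'$ on any one arc belong to a single class.

(ii) At most $\kappa(Nt+|P|)+\sum_p\omega(p)$ members $(p,\gamma)$ of $J$ have $p\notin P'$.
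\end{lemma}

\begin{proof}
Let $D$ be a large constant, depending on $\eps$. Start with the single class $P$, and assign to it the $N$ arcs obtained by removing from each circle a point outside $P$. Perform $\ell=\lfloor\log_{3D}t\rfloor$ rounds.

In a round, apply Theorem~\ref{th:part}(b) to each class $Q$, obtaining a polynomial $f$. Delete the points of $Q$ on $Z(f)$, and split the others according to the component of $\R^3\setminus Z(f)$ that contains them. Drop the arcs assigned to $Q$ that lie in $Z(f)$. Cut each other arc assigned to $Q$ where it meets $Z(f)$, into at most $2D+1\le3D$ pieces, and assign each piece to the class of its component.

Property (i) is preserved in each round. After $j$ rounds there are at most $N(3D)^j$ arcs. If $D$ is large, each round divides the maximum class size by at least $(3D)^{3-\eps}$. The final classes thus have size at most $|P|(3D/t)^{3-\eps}$.

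For (ii), consider one class $Q$ in one round, with $N_Q$ assigned arcs. For each deleted point $p$, choose an irreducible factor $\psi$ of $f$ that vanishes at $p$. The members $(p,\gamma)$ of $J$ are of three kinds.
\begin{itemize}
\item Those with $\gamma\not\subset Z(\psi)$ number $O_D(N_Q)$ in total, by B\'ezout's theorem.
\item Those with $\gamma\subset Z(\psi)$ and $Z(\psi)$ round number at most $\omega(p)$ for each $p$.
\item The others number $O_D(N_Q+|Q\cap Z(f)|)$ in total, by Theorem~\ref{th:ruled}.
\end{itemize}
Each point is deleted at most once, and the sum of $N_Q$ over all classes and rounds is $O(Nt)$. This proves (ii).
\end{proof}

\paragraph{Proof of Theorem~\ref{th:inc}.}
Fix $0<\eps<1$, and put $I=I(A,C)$ and $\nu=n^\eps$. Let $k$ and $\kappa$ be as in Theorem~\ref{th:bundle} and Lemma~\ref{le:arcs}. Let $K$ be a constant that is sufficiently large in terms of $\eps$, $k$, and $\kappa$. We write $U\lesssim V$ if $U=O_\eps(\nu^{b}V)$ for an absolute constant $b$, and $U\approx V$ if $U\lesssim V\lesssim U$.

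We may assume that $I\ge Kn$. We will show that
\begin{equation}\label{eq:five}
I\lesssim m+m^{\frac35}n^{\frac45}+m^{\frac{13}{17}}n^{\frac{12}{17}}
+m^{\frac{51}{69}}n^{\frac{52}{69}}+m^{\frac{45}{61}}n^{\frac{46}{61}}.
\end{equation}
In each term the exponent of $m$ is at least $3/5$, and the two exponents add up to at most $u$. As $m\le n$, each term is at most $m^{3/5}n^{u-3/5}$. So (\ref{eq:five}) implies the theorem, after rescaling $\eps$.

\medskip\noindent{\bf Forming triples on the spheres.}
Put
\[
X=\left(\frac{I}{K\nu m}\right)^{1/2}\le n^{1/2}.
\]
If $X<1$, then $I\lesssim m$. Otherwise apply Theorem~\ref{th:part}(a) to the spheres $\sigma_a^*$. Split the points of $C$ in each cell into \emph{groups} of size at most $\lceil n/X^3\rceil$, using $O(\nu X^3)$ groups in all.

We discard three kinds of related pairs $(a,c)$.
\begin{itemize}
\item Discard the pairs for which the group of $c$ has at most two points. There are $O(\nu X^3)$ such points $c$, and the relation is $K_{3,3}$-free by Lemma~\ref{le:geom}(a). By the K\H{o}v\'ari--S\'os--Tur\'an theorem, these pairs number $O(\nu mX^2+n)$.
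\item Of the rest, discard the pairs for which $\sigma_a^*$ contains the cell of $c$. At most two spheres contain a group of three or more points, so these pairs number at most $2n$.
\item The remaining pairs come from $O(\nu X^3\cdot m/X)$ combinations of a point $a$ and a group whose cell is crossed by $\sigma_a^*$. For each combination, arrange the neighbors of $a$ in the group into disjoint triples, called the \emph{triples of $a$}. Discard the at most two neighbors left over.
\end{itemize}
Altogether we discard $O(\nu mX^2+n)=O(I/K)$ pairs, with an implied constant independent of $K$. Hence there are at least $I/4$ triples, counted separately for each $a$. In particular, some group has at least three points, so all groups have size at most
\[
g=2n/X^3.
\]
At most $ng$ pairs of points of $C$ lie in a common group.

\medskip\noindent{\bf Partitioning the first space.}
Put
\[
r=\frac{I}{Kng}\approx I^{5/2}m^{-3/2}n^{-2}.
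\]
If $r<1$, then $I\lesssim m^{3/5}n^{4/5}$. Assume that $r\ge1$, so that $ng\le I/K$. Note also that $r\le n$.

If $\gamma_{cc'}$ is a single point, then $\{c,c'\}$ occurs in at most one triple. Discarding these triples leaves $L\ge I/5$ triples. Each remaining triple of $a$ gives three circles $\gamma_{cc'}$ through $a$. Let $\Gamma$ be the set of all these circles, so that $|\Gamma|\le ng$. Let $J$ be the set of the $3L$ resulting incidences.

By Lemma~\ref{le:geom}(b), we can apply Lemma~\ref{le:arcs} to $A$, $\Gamma$, and $J$, with $\omega(a)$ equal to twice the number of triples of $a$. Take $t=r$. We get at most $I/K$ arcs, and lose at most $2\kappa I/K+2L$ incidences.

Along each arc, order the points of the surviving incidences with its circle. Two consecutive points $a,a'$ on an arc of $\gamma_{cc'}$ form a \emph{quadrilateral} $(\{a,a'\},\{c,c'\})$, and the subarc between them is its \emph{span}. The number of quadrilaterals is at least
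\[
3L-(2\kappa I/K+2L)-I/K\ge I/6.
\]
They have the following properties.
\begin{itemize}
\item[(Q1)] Spans on the same circle have disjoint interiors and distinct pairs of endpoints.
\item[(Q2)] For given $\{a,a'\}$ and $c$, at most two quadrilaterals have the form $(\{a,a'\},\{c,c'\})$. Indeed, $c'$ lies in the unique triple of $a$ that contains $c$.
\item[(Q3)] At most $N^*=\kappa\nu m^2/r^3$ pairs $\{a,a'\}$ occur, because $a$ and $a'$ lie in the same class.
\end{itemize}

\medskip\noindent{\bf Partitioning the second space.}
Put
\[
\mu=\frac{I}{KN^*}\approx I^{17/2}m^{-13/2}n^{-6}.
\]
If $\mu<1$, then $I\lesssim m^{13/17}n^{12/17}$. Assume that $\mu\ge1$. Since $N^*\ge1$, we also have $\mu\le n^2$.

Order $C$ arbitrarily, and call the smaller point of $\{c,c'\}$ the \emph{anchor} of $\gamma_{cc'}$. A quadrilateral $(\{a,a'\},\{c,c'\})$ with anchor $c$ gives the incidence $(c,\gamma^*_{aa'})$. These incidences form a multiset on at most $N^*$ circles, with multiplicities at most $2$ by (Q2).

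By (Q1) and Lemma~\ref{le:geom}(c), the hypothesis of Lemma~\ref{le:arcs} holds with $\omega(c)$ equal to twice the number of circles of $\Gamma$ with anchor $c$. Thus $\sum_c\omega(c)\le2I/K$. Apply the lemma to $C$ with $t=\mu$. We get at most $I/K$ arcs, and lose at most $(4\kappa+2)I/K$ quadrilaterals. The classes have size at most
\[
h=\kappa\nu^2n/\mu^3.
\]

Consider the surviving quadrilaterals whose incidences lie on one of these arcs. They share the pair $\{a,a'\}$, by Lemma~\ref{le:geom}(a), and their anchors lie in one class. Their spans join $a$ to $a'$ along distinct circles of $\Gamma$. Arrange these spans into $k$-bundles, leaving fewer than $k$ unused. Over all arcs, this produces at least
\[
\frac1k\left(\frac I6-\frac{(4\kappa+2+k)I}{K}\right)\ge\frac{I}{7k}
\]
bundles. By (Q1), they form a non-overlapping family.

\medskip\noindent{\bf Counting the bundles.}
For a class $Q\subset C$, let $\Gamma_Q$ consist of the circles of $\Gamma$ with anchor in $Q$. Then $|\Gamma_Q|\le gh$ and $\sum_Q|\Gamma_Q|\le ng$. Every bundle lies on the circles of a single $\Gamma_Q$.

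Let $\tau$ be a round surface that contains three circles of one bundle. By Lemma~\ref{le:geom}(a) and (Q2), $\tau$ is not one of the spheres $\sigma_c$. So each $\tau\cap\sigma_c$ contains at most one circle, and $\tau$ contains at most $|Q|$ circles of $\Gamma_Q$.

Apply Theorem~\ref{th:bundle} to each $\Gamma_Q$ and sum. We obtain
\[
I\lesssim ng\left((gh)^{1/3}+h^{1/2}\right),
\]
that is, $r\lesssim(gh)^{1/3}+h^{1/2}$. Since $h\approx n/\mu^3$, this means that
\begin{equation}\label{eq:alt}
r^3\mu^3\lesssim ng\qquad\text{or}\qquad r^2\mu^3\lesssim n.
\end{equation}
Now
\[
r^3\mu^3\approx\frac{I^{33}}{m^{24}n^{24}},\qquad
ng\approx\frac{m^{3/2}n^2}{I^{3/2}},\qquad
r^2\mu^3\approx\frac{I^{61/2}}{m^{45/2}n^{22}}.
\]
The first alternative in (\ref{eq:alt}) gives $I^{69}\lesssim m^{51}n^{52}$, and the second gives $I^{61}\lesssim m^{45}n^{46}$. This proves (\ref{eq:five}), and with it the theorem. \hfill$\Box$

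\section{Congruent triangles in $\R^3$ and repeated angles in $\R^4$}

Both proofs fix one vertex and count the patterns at that vertex, as in~\cite{AS} and~\cite{ApS}.

\paragraph{Proof of Theorem~\ref{th:tri}.}
Let two sides of $\Delta$ have lengths $\rho_1,\rho_2$ and enclose the angle $\theta$. For $a\in P$, let $d_i(a)$ be the number of points of $P$ at distance $\rho_i$ from $a$. Project these points radially onto the unit sphere about $a$. A copy of $\Delta$ in which the two sides meet at $a$ is determined by an ordered pair of projected points at angular distance $\theta$. By Theorem~\ref{th:classical}(b),
\[
T_\Delta(P)=O\Big(\sum_{a\in P}\big(d_1(a)^{4/3}+d_2(a)^{4/3}\big)\Big).
\]

Fix $i$ and a power $d$ of $2$. Let $A=\{a\in P: d\le d_i(a)<2d\}$, and suppose that $m=|A|\ge1$. For the relation $|a-c|=\rho_i$ we have $md\le I(A,P)$. By Theorem~\ref{th:inc},
\[
\sum_{a\in A}d_i(a)^{4/3}
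=O\left(m^{-1/3}I(A,P)^{4/3}\right)
=O\left(m^{7/15}n^{4u/3-4/5+2\eps}+n^{4/3}\right).
\]
Since $m\le n$, this is $O(n^{(4u-1)/3+2\eps})$, and $(4u-1)/3=343/207$. Summing over the $O(\log n)$ choices of $i$ and $d$, and rescaling $\eps$, completes the proof. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:ang}.}
The \emph{weight} of an open ray is the number of points of $P$ on it.

First consider the triples $(x,p,y)$ in which one of the rays, say $px$, has weight greater than $n^{1/3}$. By Theorem~\ref{th:classical}(a), there are $O(n^{4/3})$ choices for the line $px$ together with the point $x$. The point $y$ is off this line, and once it is chosen there are at most two choices for $p$. So these triples number $O(n^{7/3})$.

For the other triples, fix powers of two $w'\le w\le n^{1/3}$. By symmetry it suffices to count the triples whose rays $px$ and $py$ have weights in $[w,2w)$ and $[w',2w')$, respectively. Let $m_p$ be the number of rays from $p$ with weight in $[w,2w)$. By Theorem~\ref{th:classical}(a), $\sum_pm_p=O(n^2/w^2)$. H\"older's inequality then gives
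\[
\sum_{p\in P}m_p^{3/5}=O\left(n^{8/5}w^{-6/5}\right).
\]

At a fixed $p$, the two families of rays define two subsets of $S^3$, each of size at most $n/w'$. Project them stereographically from a point outside both. Since $\alpha\ne\pi/2$, Theorem~\ref{th:inc} applies. Each related pair of rays accounts for fewer than $4ww'$ triples. The total is therefore
\[
O\Big(ww'\sum_{p\in P}\Big(m_p^{3/5}\Big(\frac n{w'}\Big)^{u-3/5+\eps}+\frac n{w'}\Big)\Big)
=O\left(n^{u+1+\eps}w^{-1/5}(w')^{8/5-u}+n^2w\right).
\]
We have $0<8/5-u<1/5$ and $w'\le w\le n^{1/3}$, so this is $O(n^{u+1+\eps})$. There are $O(\log^2n)$ choices of $w$ and $w'$, and $u+1=172/69$. Rescaling $\eps$ completes the proof. \hfill$\Box$

\section{Discussion}

Several questions remain open.

\smallskip\noindent{\bf (i)} The exponent for congruent triangles in $\R^3$ lies between $4/3$ and $343/207$. Even if Theorem~\ref{th:inc} held with $u=4/3$, the argument above would give only $13/9$. To go lower, one would need to use the three vertices together, or improve the count at a single vertex.

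\smallskip\noindent{\bf (ii)} Our exponents come from the term $N^{4/3}$ in Theorem~\ref{th:bundle}, whose proof uses only one coordinate of the tangent vector. Can the whole tangent direction be used? Chan and Zheng~\cite{CZ} recently lowered the corresponding planar exponent from $3/2$ to $13/9$, and a spatial version of their result could also help.

\smallskip\noindent{\bf (iii)} In $\R^3$ a given angle occurs $O(n^{7/3})$ times, and this is tight for the right angle~\cite{ApS}. Our method gives no improvement there for the other angles.

\appendix

\section{On bundles of circular arcs}

We prove Theorem~\ref{th:bundle}, following Zahl~\cite{Z19}. The lifting by tangents and the comparison of heights go back to Aronov and Sharir~\cite{ArS18} and Sharir and Zahl~\cite{SZ}. The pruning of surfaces is due to Guth~\cite{G2}.

We use one more known result. By Aronov and Sharir~\cite{ArS02}, $N$ circles in the plane can be cut at $O(N^{3/2+\eps})$ points into arcs, any two of which meet at most once. Each bundle must contain a cut, and in a non-overlapping family each cut lies on at most two arcs of its circle. Using stereographic projection, we conclude:
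\begin{itemize}
\item[$(*)$] A non-overlapping family of bundles, each with at least two arcs, on $N$ circles of one round surface has size $O(N^{3/2+\eps})$.
\end{itemize}

Given $\eps$, we will choose a constant $D$, then an integer $k_0\ge3$ in terms of $D$, and finally $k$ in terms of $k_0$.

\paragraph{Reversal of tangents.}
Orient each circle. Discard the at most $6N$ bundles that have an arc with central angle at least $\pi/3$. In each other bundle, keep at least $k/2$ arcs that run in the same direction, say from $a$ to $a'$. Let $e$ be the unit vector in the direction $a'-a$.

An arc from $a$ to $a'$ with central angle $2\theta$ has unit tangent $e\cos\theta+z$ at $a$, and $e\cos\theta-z$ at $a'$. Here $z\perp e$ and $|z|=\sin\theta$, and $z$ determines the arc. For two distinct arcs we thus have $z_1\ne z_2$, and, since $\theta_1,\theta_2<\pi/6$,
\[
|\cos\theta_1-\cos\theta_2|
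=\tan\frac{\theta_1+\theta_2}{2}\,|\sin\theta_1-\sin\theta_2|
<\frac{|z_1-z_2|}{\sqrt3}.
\]
Some coordinate of $z_1-z_2$, say the $j$th, has absolute value at least $|z_1-z_2|/\sqrt3$. Then the $j$th coordinates of the two tangents are in one strict order at $a$, and in the opposite strict order at $a'$. Color the pair of arcs by $j$.

If $k$ is large enough, Ramsey's theorem gives $k_0$ arcs in each bundle whose pairs all have the same color. Keep only these arcs. Treating the three colors separately, we may assume that the color $j$ is the same for all bundles.

\paragraph{Lifting to $\R^4$.}
For $x\in\gamma$, let $s_\gamma(x)$ be the $j$th coordinate of the unit tangent at $x$, plus a constant $\eta_\gamma$. This is the restriction to $\gamma$ of an affine function, so
\[
\tilde\gamma=\{(x,s_\gamma(x)): x\in\gamma\}
\]
is an ellipse in $\R^4$. Let $F$ be the field generated by the radii of the circles and the coordinates of their centers and unit normals. Choose the numbers $\eta_\gamma$ to be algebraically independent over $F$, and so small that all the strict orders above persist.

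Let $f$ be a polynomial on $\R^4$ of degree at most $D$. Call $\gamma$ \emph{exceptional} for $f$ if $f$ vanishes on $\tilde\gamma$ but not on all of $\gamma\times\R$. Such a circle has a point $x$, with coordinates algebraic over $F$, at which $f(x,\cdot)$ is a nonzero polynomial. Since $s_\gamma(x)$ is one of its roots, $\eta_\gamma$ is algebraic over the field generated by $F$ and the coefficients of $f$. Hence at most $\binom{D+4}{4}$ circles are exceptional for $f$.

\paragraph{The induction.}
We prove the following for a suitable constant $M$.

\smallskip\noindent{\bf Claim.}
{\it For any $N$ of the circles, and any subfamily of the $k_0$-bundles lying on them, there is a set $\Sigma$ of at most $N^{1/3}$ round surfaces such that all but $MN^{4/3+\eps}$ of these bundles lie entirely on a member of $\Sigma$.}
\smallskip

If $N<k_0$ there are no bundles. Otherwise apply Theorem~\ref{th:part}(c) to the $N$ ellipses. We may take the resulting polynomial $f(x,s)$ to be square-free. Let $\phi(x)$ be the product of the leading coefficient of $f$ in $s$ and the resultant of $f$ and $\partial f/\partial s$; if $f$ does not involve $s$, put $\phi=f$. Then $\phi$ is nonzero and has degree $O(D^2)$. Over any connected subset of $\R^3\setminus Z(\phi)$, the set $Z(f)$ is a finite union of disjoint graphs of continuous functions. These graphs separate the rest of the cylinder into ordered \emph{bands}.

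On each circle $\gamma$, mark its intersections with $Z(\psi)$, for every irreducible factor $\psi$ of $\phi$ with $\gamma\not\subset Z(\psi)$. If $\tilde\gamma\not\subset Z(f)$, also mark the projections of the points of $\tilde\gamma\cap Z(f)$. Each circle gets $O(D^2)$ marks.

Discard the bundles that have a mark on one of their closed arcs, and those that use an exceptional circle. Two circles meet at most twice, so a circle takes part in at most $2N$ bundles. We therefore discard $O_D(N)$ bundles. Each remaining bundle, with endpoints $a,a'$, falls under one of two cases.

\smallskip\noindent{\bf Case 1: Its arcs avoid $Z(\phi)$.}
For each of its circles $\gamma$, the polynomial $f$ does not vanish on all of $\gamma\times\R$, and $\gamma$ is not exceptional. So $\tilde\gamma\not\subset Z(f)$. The arcs carry no marks, so their lifts avoid $Z(f)$.

The union of the arcs is connected, and each lifted arc stays in one band over it. Two lifted arcs in different bands would be in the same vertical order over $a$ and over $a'$, contrary to the reversal of tangents. Hence all the lifted arcs lie in one band, and so in one component of $\R^4\setminus Z(f)$. Assign the bundle to that component.

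Apply the induction hypothesis in each component, to the circles whose ellipses meet it and the bundles assigned to it. For an absolute constant $c_0$, the bundles not covered by the resulting surfaces number at most
\[
c_0D^4\cdot M\left(c_0N/D^3\right)^{4/3+\eps}\le\tfrac12MN^{4/3+\eps},
\]
provided that $D$ is large enough in terms of $\eps$. This fixes $D$. The number of surfaces obtained is $O_D(N^{1/3})$.

\smallskip\noindent{\bf Case 2: One of its arcs meets $Z(\psi)$, for an irreducible factor $\psi$ of $\phi$.}
That arc carries no mark, so its circle lies in $Z(\psi)$. Thus $a\in Z(\psi)$, and by the same reasoning all $k_0$ circles lie in $Z(\psi)$. If $Z(\psi)$ is round, add it to the surfaces of Case 1.

Otherwise, let $S$ be the set of starting points of these bundles on $Z(\psi)$. Let $I_0$ be the number of incidences between $S$ and those of our circles that lie in $Z(\psi)$. By Theorem~\ref{th:ruled},
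\[
k_0|S|\le I_0\le c_D(|S|+N),
\]
where $c_D$ depends only on $D$. Choosing $k_0\ge2c_D$ gives $I_0\le2c_DN$. On an oriented circle, at most one of our arcs starts at a given point, so there are at most $I_0$ such bundles. Over all factors $\psi$, they number $O_D(N)$.

\smallskip\noindent{\bf Pruning the surfaces.}
We have collected $O_D(N^{1/3})$ round surfaces. Drop those that contain fewer than $2N^{2/3}$ of the circles. By $(*)$, they carry $O_D(N^{4/3+\eps})$ bundles in total.

Let $\Sigma$ consist of the others. Two round surfaces share at most one circle, so $v$ members of $\Sigma$ contain at least $2vN^{2/3}-\binom v2$ distinct circles. For $v=\lfloor N^{1/3}\rfloor+1$ this exceeds $N$. Hence $|\Sigma|\le N^{1/3}$.

In all, at most $\frac12MN^{4/3+\eps}+O_D(N^{4/3+\eps})$ bundles are not covered by $\Sigma$. Taking $M$ large enough proves the claim.

\paragraph{Conclusion.}
Apply the claim to $\Gamma$, and let $N_\tau$ be the number of circles on $\tau\in\Sigma$. Then
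\[
\sum_{\tau\in\Sigma}N_\tau\le N+\binom{|\Sigma|}{2}\le2N.
\]
If $\tau$ carries a bundle, then $N_\tau\le q$, since $k_0\ge3$. By $(*)$, the surfaces of $\Sigma$ carry $O(Nq^{1/2+\eps})$ bundles. This proves Theorem~\ref{th:bundle}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AF} B. M. \'Abrego and S. Fern\'andez-Merchant, Convex polyhedra in $\R^3$ spanning $\Omega(n^{4/3})$ congruent triangles, {\it J. Combin. Theory Ser. A} 98 (2002).

\bibitem{AM} P. K. Agarwal and J. Matou\v{s}ek, On range searching with semialgebraic sets, {\it Discrete Comput. Geom.} 11 (1994).

\bibitem{AS} P. K. Agarwal and M. Sharir, The number of congruent simplices in a point set, {\it Discrete Comput. Geom.} 28 (2002).

\bibitem{ATT} T. Akutsu, H. Tamaki, and T. Tokuyama, Distribution of distances and triangles in a point set and algorithms for computing the largest common point sets, {\it Discrete Comput. Geom.} 20 (1998).

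\bibitem{ApS} R. Apfelbaum and M. Sharir, Repeated angles in three and four dimensions, {\it SIAM J. Discrete Math.} 19 (2005).

\bibitem{ArS02} B. Aronov and M. Sharir, Cutting circles into pseudo-segments and improved bounds for incidences, {\it Discrete Comput. Geom.} 28 (2002).

\bibitem{ArS18} B. Aronov and M. Sharir, Almost tight bounds for eliminating depth cycles in three dimensions, {\it Discrete Comput. Geom.} 59 (2018).

\bibitem{BG} S. Bhattacharya and R. Goenka, Congruent copies of finite patterns in planar point sets, arXiv:2606.27352.

\bibitem{Br} P. Brass, Exact point pattern matching and the number of congruent triangles in a three-dimensional pointset, {\it Proc. 8th European Symposium on Algorithms} (2000).

\bibitem{BMP} P. Brass, W. Moser, and J. Pach, {\it Research Problems in Discrete Geometry}, Springer, 2005.

\bibitem{CZ} T. M. Chan and D. W. Zheng, Cutting circles and parabolas into fewer pseudosegments, arXiv:2612.08300.

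\bibitem{CEGS} B. Chazelle, H. Edelsbrunner, L. Guibas, and M. Sharir, A singly exponential stratification scheme for real semi-algebraic varieties and its applications, {\it Theoret. Comput. Sci.} 84 (1991).

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, {\it Discrete Comput. Geom.} 5 (1990).

\bibitem{EP} P. Erd\H{o}s and G. Purdy, Some extremal problems in geometry III, {\it Congr. Numer.} 14 (1975).

\bibitem{ERSZ} E. Ezra, O. E. Raz, M. Sharir, and J. Zahl, Counting and cutting rich lenses in arrangements of circles, {\it SIAM J. Discrete Math.} 36 (2022).

\bibitem{G1} L. Guth, Polynomial partitioning for a set of varieties, {\it Math. Proc. Cambridge Philos. Soc.} 159 (2015).

\bibitem{G2} L. Guth, Distinct distance estimates and low degree polynomial partitioning, {\it Discrete Comput. Geom.} 53 (2015).

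\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, {\it Ann. of Math.} 181 (2015).

\bibitem{KMSS} H. Kaplan, J. Matou\v{s}ek, Z. Safernov\'a, and M. Sharir, Unit distances in three dimensions, {\it Combin. Probab. Comput.} 21 (2012).

\bibitem{OAI} OpenAI, A power saving for planar unit distances, preprint, github.com/openai/math, 2026.

\bibitem{Pu} G. Purdy, Repeated angles in $E_4$, {\it Discrete Comput. Geom.} 3 (1988).

\bibitem{SSZ} M. Sharir, A. Sheffer, and J. Zahl, Improved bounds for incidences between points and circles, {\it Combin. Probab. Comput.} 24 (2015).

\bibitem{SS} M. Sharir and N. Solomon, Incidences with curves in three dimensions, arXiv preprint, 2020.

\bibitem{SZ} M. Sharir and J. Zahl, Cutting algebraic curves into pseudo-segments and applications, {\it J. Combin. Theory Ser. A} 150 (2017).

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, {\it Combinatorica} 3 (1983).

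\bibitem{Z13} J. Zahl, An improved bound on the number of point-surface incidences in three dimensions, {\it Contrib. Discrete Math.} 8 (2013).

\bibitem{Z19} J. Zahl, Breaking the 3/2 barrier for unit distances in three dimensions, {\it Int. Math. Res. Not.} (2019); corrected version, arXiv:1706.05118.

\end{thebibliography}

\end{document}
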